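\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\A}{\mathbf{A}}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\capp}{\operatorname{cap}_p}
\newcommand{\dvg}{\operatorname{div}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator*{\essup}{ess\,sup}

\begin{document}
\title{An Elementary Proof of the Boundary Estimate for\\
Singular Sub-Critical Parabolic Equations}
\author{Claude}
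\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Wiener-type boundary estimate of
Gianazza and Liao for singular parabolic equations of $p$-laplacian type, with
$1<p\le\frac{2N}{N+1}$. All steps come from one energy inequality. No Harnack
inequality, auxiliary problem or comparison principle is needed, and so the
estimate holds without any monotonicity of the operator.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Given an open set $E\subset\rn$ and $T>0$, write $E_T=E\times(0,T]$ and
$S_T=\partial E\times(0,T]$. This note concerns bounded, weak solutions to
\begin{equation}\label{Eq:pde}
u_t-\dvg\A(x,t,u,Du)=0\quad\text{in }E_T,\qquad u=g\quad\text{on }S_T .
\end{equation}
Here $\A$ is a Carath\'eodory function such that
\begin{equation}\label{Eq:struct}
\A(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad |\A(x,t,u,\xi)|\le C_1|\xi|^{p-1},
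\qquad 1<p<2,
\end{equation}
for positive constants $C_o$, $C_1$, and the boundary datum satisfies
\begin{equation}\label{Eq:g}
g\in L^p\big(0,T;W^{1,p}(E)\big)\cap C\big(\overline{E_T}\big).
\end{equation}
Nothing is assumed about $\partial E$. The case of interest is the
\emph{sub-critical} one, $p\le p_*=\frac{2N}{N+1}$, although the proof does not
use this restriction. The numbers $\{p,N,C_o,C_1\}$ are called the data, and $\gm$
stands for a positive constant that depends only on them, not always the same one.

Let $K_\rho(x_o)$ be the open cube $x_o+(-\rho,\rho)^N$, and $K_\rho=K_\rho(0)$.
For a fixed point $(x_o,t_o)\in S_T$ and $\rho,\om>0$, put
\[
Q_\rho(\om)=K_\rho(x_o)\times(t_o-\om^{2-p}\rho^p,t_o],\qquad
\dl(\rho)=\frac{\capp\big(\overline K_\rho(x_o)\setminus E,K_{\frac32\rho}(x_o)\big)}
{\capp\big(\overline K_\rho(x_o),K_{\frac32\rho}(x_o)\big)}\in[0,1].
\]
We prove the boundary estimate in the following scale-invariant form.

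\begin{theorem}\label{Thm:main}
There exist $\gm_o>0$ and $q_o>\frac1{p-1}$, depending only on the data, with the
following property. Let $u$ be a bounded, weak solution to
\eqref{Eq:pde}--\eqref{Eq:g}, and let $R,\om>0$ satisfy $\om^{2-p}R^p\le t_o$ and
$\essosc_{Q_R(\om)\cap E_T}u\le\om$. Then for all $0<\rho\le R$
\begin{equation}\label{Eq:main}
\essosc_{Q_\rho(\om)\cap E_T}u\le
\om\exp\left\{-\gm_o\int_\rho^{R/2}[\dl(s)]^{q_o}\frac{ds}s\right\}
+\osc_{Q_R(\om)\cap S_T}g .
\end{equation}
\end{theorem}

The form in which Gianazza and Liao \cite{GL} state the estimate corresponds to one
choice of $R$. In their notation, take $R_o\in(0,1)$ with $2R_o^p\le t_o$, and set
\[
Q_{R_o}=K_{R_o}(x_o)\times(t_o-2R_o^p,t_o],\qquad
\om_o=\essosc_{Q_{R_o}\cap E_T}u,
\]
where we may suppose $\om_o>0$. For $\alpha\in(0,1]$, their reference cylinder is
\[
\widetilde Q_o(\rho)=Q_{2\tilde r}(\om_o),\qquad
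\tilde r=\exp\left\{-\frac12\int_{\rho^\alpha}^1[\dl(s)]^{q_o}\frac{ds}s\right\}.
\]

\begin{corollary}\label{Cor:GL}
Let $u$ be a bounded, weak solution to \eqref{Eq:pde}--\eqref{Eq:g}. If $0<\rho<R_o$
and $\widetilde Q_o(\rho)\subset Q_{R_o}$, then
\begin{equation}\label{Eq:GL}
\essosc_{Q_\rho(\om_o)\cap E_T}u\le
\om_o\exp\left\{-\frac{\gm_o}2\int_{\rho^\alpha}^1[\dl(s)]^{q_o}\frac{ds}s\right\}
+\osc_{\widetilde Q_o(\rho)\cap S_T}g .
\end{equation}
More generally, let $R_*$ be the largest radius with $Q_{R_*}(\om_o)\subset Q_{R_o}$,
so that $R_*=R_o$ when $\om_o\le1$. Then \eqref{Eq:GL} holds for every
$0<\rho\le R_*$, with the exponential multiplied by $\max\{1,2\tilde r/R_*\}^{\gm_o}$.
\end{corollary}

\begin{remark}
Estimate \eqref{Eq:GL} gives \cite[Theorem~1.1]{GL}, with $c=\frac12$ and any
$\alpha\in(0,1]$. The cylinder on the left is taller than the one used there, and the
oscillation of $g$ has coefficient $1$ in place of $2$.
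\end{remark}

\begin{remark}
In \cite{GL} the cylinder $\widetilde Q_o(\rho)$ is described as shrinking to
$(x_o,t_o)$, which makes the inclusion $\widetilde Q_o(\rho)\subset Q_{R_o}$ automatic
for small $\rho$. The inclusion is not written out there, but some such proviso has to
be understood. Indeed, for the $p$-laplacian take $E=(-4,4)^{N-1}\times(0,4)$, $x_o=0$
and $u=g=x_N$. Then $\dl$ is a positive constant on $(0,1)$, $\om_o=R_o$, and $g=0$ on
$\widetilde Q_o(\rho)\cap S_T$. Whatever the constants, the estimate reads
$\rho\le R_o\rho^{\eps}$ for some $\eps>0$, and this fails as $\rho\uparrow R_o$.
\end{remark}

\subsection{Method of the Proof}
After truncation and scaling, one has a super-solution $v$ with $0<v\le1$, equal to $1$
outside $E$. The task is to bound $v$ from below by a \emph{power} of $\dl$. The energy
inequality quickly gives such a bound for an integral of $v$. The difficulty is that
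this mass may sit on a very small set, and for $p\le p_*$ the usual weak Harnack
inequality is not available to spread it.

We compare $v$ with a level that decays exponentially in a new time variable $\tau$,
by means of the quotient
\[
\psi_r=\frac{r^pv^{2-p}}{r^pv^{2-p}+2^{-\beta\tau}},\qquad 0<r\le1 .
\]
Since the level decays, the time derivative of $\psi_r$ contains a reaction term
proportional to $\psi_r(1-\psi_r)$. Together with the diffusion, this term makes the
averages of $\psi_r$ grow like solutions of the logistic equation
(Lemma~\ref{Lm:logistic}). Suppose the mass is $2^{-n}$, and take $r=2^{-n}$. The mean
of $\psi_r$ grows exponentially until some cube of size $r$ is half filled, and this
takes at most $n$ units of time. From then on the filled cube doubles its size in each
unit of time, so that $n$ more units fill the whole cube. Meanwhile the level has
dropped only by a power of $2^{-n}$. De Giorgi's iteration then gives the pointwise
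bound.

\subsection{Novelty and Significance}
For $p_*<p<2$, the sufficiency of the Wiener condition is due to Skrypnik \cite{Sk},
and the decay estimate with exponent $\frac1{p-1}$ to Gianazza, Liao and Lukkari
\cite{GLL}. For the prototype equation, regular lateral points are characterized for
all $p>1$ in \cite{BBGP}, with no modulus of continuity. The recent Wiener criterion of
Avelin and Parviainen \cite{AP} in general space-time domains concerns the prototype
with $p>p_*$.

In the sub-critical range, the only proof of \eqref{Eq:GL} known to us is that of
\cite{GL}. It starts from a capacity lemma of \cite{GLL}, which rests on an $L^1$
Harnack inequality and a gradient bound for super-solutions. It then solves an
auxiliary Cauchy--Dirichlet problem, applies to its solution the $L^1$ Harnack
inequality and the Harnack-type theorem of Fornaro and Vespri \cite{FV}, and returns to
$v$ by comparison. It ends with the induction over intrinsic cylinders of
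\cite[Section~6]{GLL}.

None of these tools is used below. Beyond basic facts on Sobolev spaces, we quote only
the parabolic Sobolev embedding and the lemma on fast geometric convergence. As a
by-product, two hypotheses of \cite{GL} disappear: the monotonicity of $\A$ in $\xi$
and its Lipschitz continuity in $u$. We make no attempt to optimize $q_o$, and the
question raised in \cite{GL}, whether $q_o=\frac1{p-1}$ is admissible, is not addressed.

Several ideas are borrowed. The function $v$, and its use as a competitor for the
capacity, come from Gariepy and Ziemer \cite{GZ} and from \cite{GLL,GL}; the radius
$\tilde r$ is taken from the last two papers. Negative powers as test functions,
logarithmic estimates and weighted Poincar\'e inequalities go back to Moser \cite{Mo}.
A differential inequality in time, obtained by testing with $v^{1-p}$, is the core of
the H\"older theory of Chen and DiBenedetto \cite{CD}. The decaying level and the
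logarithmic time are those of the expansion of positivity in \cite[Chapter~4]{DGV}.
Doubling a small cube at a polynomial cost is a standard device in proofs of Harnack
inequalities, see again \cite{DGV}. What we believe to be new is
Lemma~\ref{Lm:logistic}, and its use to produce a filled cube from a small mass.

The lemmas are proved in \S~\ref{S:prelim}, Theorem~\ref{Thm:main} in
\S~\ref{S:proof}, and Corollary~\ref{Cor:GL} in \S~\ref{S:cor}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S:prelim}

\subsection{The Definition of Solutions and of Capacity}
By a weak solution to \eqref{Eq:pde} we mean a function
$u\in C(0,T;L^2(E))\cap L^p(0,T;W^{1,p}(E))$ that satisfies the equation in the sense
of distributions, and such that $(u-g)(\cdot,t)\in W^{1,p}_o(E)$ for a.e.\ $t$. Initial
values play no role. In terms of the Steklov averages
$u_h(\cdot,t)=\frac1h\int_t^{t+h}u(\cdot,s)\,ds$, the equation reads
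\begin{equation}\label{Eq:steklov}
\int_{E\times\{t\}}\big[\partial_tu_h\,\varphi+[\A(x,t,u,Du)]_h\cdot D\varphi\big]dx=0
\quad\text{for all }\varphi\in W^{1,p}_o(E)\cap L^2(E).
\end{equation}
For a compact subset $F$ of an open cube $K$, the capacity $\capp(F,K)$ is the infimum
of $\int_K|D\varphi|^pdx$ over Lipschitz functions with $\varphi\ge1$ on $F$ and
$\varphi=0$ on $\partial K$. See \cite[Chapters~1--2]{HKM} for capacities and for the
spaces $W^{1,p}_o$.

For a continuous function $Y$, the inequality $Y'\ge f$ will always mean that
$Y(t_2)-Y(t_1)\ge\int_{t_1}^{t_2}f\,dt$ whenever $t_1<t_2$. If $Y(t_1)>y_1$, and
$Y'\ge c>0$ on every interval where $y_1<Y<y_2$, then by continuity
\begin{equation}\label{Eq:ode}
Y(t)\ge\min\{y_2,\,Y(t_1)+c(t-t_1)\}\qquad\text{for all }t\ge t_1 .
\end{equation}

\subsection{An Energy Inequality Across $S_T$}\label{S:energy}
Consider a cylinder $Q=K_{\frac32\rho}(x_o)\times(t_-,t_o)$ with $t_-\ge0$, and numbers
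\begin{equation}\label{Eq:kmu}
k\ge\sup_{Q\cap S_T}g,\qquad \mu>\essup_{Q\cap E_T}(u-k)_+ .
\end{equation}
Replace $u$ by $\mu^{-1}[u(x_o+\rho x,t_-+\mu^{2-p}\rho^pt)-k]$, and transform $g$, $E$
and $\A$ accordingly. This changes neither \eqref{Eq:struct} nor the number
$\dl=\dl(\rho)$. The cylinder $Q$ becomes $K\times(0,\hat T)$, where $K=K_{3/2}$, and
now $g\le0$ on $(\partial E\cap K)\times(0,\hat T)$. In these variables define
\begin{equation}\label{Eq:v}
v=1-u_+\ \text{ in }(K\cap E)\times(0,\hat T),\qquad
v=1\ \text{ in }(K\setminus E)\times(0,\hat T).
\end{equation}
Then $v\le1$, and $v$ is bounded away from zero.

Let $\z=\z(x)\ge0$ be a Lipschitz function that vanishes outside $K$. We have
$0\le u_+\z\le(u-g)_+\z+g_+\z$, where $g_+\z$ is continuous and vanishes on
$\partial(E\cap K)$. Hence
\begin{equation}\label{Eq:trace}
u_+(\cdot,t)\,\z\in W^{1,p}_o(E\cap K)\qquad\text{for a.e. }t\in(0,\hat T).
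\end{equation}
The same argument applies to $u_h$ and $g_h$ for $t<\hat T-h$. In particular
$v\in L^p(0,\hat T;W^{1,p}(K))$, and $v$ is continuous in time with values in $L^2(K)$.

\begin{lemma}\label{Lm:energy}
Let $\Psi(z,t)$ be of class $C^2$ for $z>0$ and $t$ in a sub-interval of $(0,\hat T)$,
with $\Psi_z\ge0\ge\Psi_{zz}$. Then, on that interval and for every $\z$ as above,
\begin{equation}\label{Eq:energy}
\frac d{dt}\int_K\Psi\z^p\,dx\ge\int_K\Big[\Psi_t\z^p
+\frac{C_o}2|\Psi_{zz}||Dv|^p\z^p
-\gm\frac{\Psi_z^p}{|\Psi_{zz}|^{p-1}}|D\z|^p\Big]dx .
\end{equation}
Here $\Psi$ and its derivatives are evaluated at $(v,t)$, and the quotient is read as
$0$ where $\Psi_z=0$.
\end{lemma}

\begin{proof}
Let $\chi_\eps$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$
on $[\eps,\infty)$. For $w<1$ set
\[
f(w,t)=\chi_\eps(w)\Psi_z(1-w,t),\qquad F(w,t)=\int_0^wf(s,t)\,ds .
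\]
Since $0\le f(u_h,t)\z^p\le C(u_h)_+\z$, the function $f(u_h,t)\z^p$ is admissible in
\eqref{Eq:steklov}. Integrate over $(t_1,t_2)$, let $h\to0$, and use \eqref{Eq:struct}
together with $f_w\ge\chi_\eps|\Psi_{zz}|$. With space integrals over $E\cap K$, this
gives
\begin{align*}
\int F(u,t)\z^pdx\Big|_{t_1}^{t_2}-\iint F_t(u,t)\z^p\,dxdt
&+C_o\iint\chi_\eps(u)|\Psi_{zz}||Dv|^p\z^p\,dxdt\\
&\le pC_1\iint\Psi_z|Dv|^{p-1}\z^{p-1}|D\z|\,dxdt .
\end{align*}
As $\eps\to0$, we have $F(u,t)\to\Psi(1,t)-\Psi(v,t)$ and
$F_t(u,t)\to\Psi_t(1,t)-\Psi_t(v,t)$ uniformly. All limiting integrands vanish a.e.\
outside $E$, so the integrals may be taken over $K$. The terms with $\Psi(1,t)$ and
$\Psi_t(1,t)$ cancel, and Young's inequality yields \eqref{Eq:energy}.
\end{proof}

\begin{remark}\label{Rmk:scaling}
By a change of variables, the inequalities \eqref{Eq:energy} hold, with the same
constants, also for $\lambda v(y_o+ry,\,t_*+\lambda^{p-2}r^pt)$ as a function of
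$(y,t)$, whenever $\lambda>0$ and $y_o+rK\subset K$.
\end{remark}

\subsection{A Weight and Its Averages}
Let $\eta(x)=(3-2\max_i|x_i|)_+$. This function is concave in $K$, vanishes outside
$K$, and is at least $1$ on $\overline K_1$. Define a probability measure on $K$, and
averages with respect to it, by
\[
dm=\frac{\eta^p\,dx}{\int_K\eta^p\,dx},\qquad
P_rf(x)=\int f\big((1-r)x+ry\big)\,dm(y),\qquad x\in K,\quad 0<r\le1 .
\]
Thus $P_rf(x)$ is a mean of $f$ over the cube $(1-r)x+rK\subset K$, and
$P_1f=\int f\,dm$.

\begin{lemma}\label{Lm:weight}
For measurable $f\ge0$ and for $H\in W^{1,p}(K)$,
\begin{align}
P_{r/2}f&\le2^{N+p}P_rf,\label{Eq:doubling}\\
\int P_rf\,dm&\le2^{N+p}\int f\,dm,\label{Eq:bounded}\\
\iint\big|H(x)-H((1-r)x+ry)\big|^pdm(x)\,dm(y)&\le\gm r^p\int|DH|^pdm .\label{Eq:poincare}
\end{align}
\end{lemma}

\begin{proof}
By concavity $\eta((1-r)x+ry)\ge r\eta(y)$, so a change of variables gives
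\[
P_rf(x)\le r^{-N-p}\int f\,dm .
\]
The case $\frac12$ of this bound, applied to $y\mapsto f((1-r)x+ry)$, is
\eqref{Eq:doubling}. The bound also gives \eqref{Eq:bounded} for $r\ge\frac12$, and
then for all $r$, because $\int P_rf\,dm=\int P_{1-r}f\,dm$. For smooth $H$,
integration along segments shows that the left-hand side of \eqref{Eq:poincare} is at
most
\[
(r\operatorname{diam}K)^p\int_0^1\!\!\int P_{sr}\big(|DH|^p\big)\,dm\,ds .
\]
Now \eqref{Eq:poincare} follows from \eqref{Eq:bounded} and a density argument.
\end{proof}

\subsection{A De Giorgi-type Lemma}
The next lemma is classical. We include the proof for completeness.

\begin{lemma}\label{Lm:DG}
There exists $\nu\in(0,2^{-N-p-1}]$, depending only on the data, such that if $\ell>0$
and
\[
m\big([v(\cdot,t)<\ell]\big)\le2\nu\qquad
\text{for all }t\in[t_*-\ell^{2-p},t_*]\subset(0,\hat T),
\]
then $v\ge\frac12\ell$ a.e.\ in $K_1\times(t_*-\frac12\ell^{2-p},t_*)$.
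\end{lemma}

\begin{proof}
Only \eqref{Eq:energy} and $v>0$ will be used, so by Remark~\ref{Rmk:scaling} we may
take $\ell=1$ and $t_*=0$. For $j\ge0$ set
\[
l_j=\tfrac12+2^{-j-1},\qquad \rho_j=1+2^{-j-2},\qquad
A_j=[v<l_j]\cap\big(K_{\rho_j}\times(-l_j,0)\big).
\]
Use \eqref{Eq:energy} with $\Psi=-\chi(t)(l_j-z)_+^3$. Here $\chi$ increases smoothly
from $0$ at $-l_j$ to $1$ on $[-l_{j+1},0]$, the cutoff $0\le\z\le1$ equals $1$ on
$K_{\rho_{j+1}}$ and $0$ outside $K_{\rho_j}$, and $\chi'+|D\z|\le\gm2^j$. Since
$(l_j-v)_+\le1$, the function $f=(l_j-v)_+^2\z$ satisfies
\[
\sup_{-l_{j+1}<t<0}\int_Kf^2dx+\int_{-l_{j+1}}^0\int_K|Df|^pdxdt\le\gm4^j|A_j| .
\]
Moreover $f\ge4^{-j-2}$ on $A_{j+1}$. Hence the embedding
\cite[Chapter~I, Proposition~3.1]{DB}
\[
\iint|f|^{p\frac{N+2}N}dxdt\le\gm\Big(\sup_t\int f^2dx\Big)^{\frac pN}\iint|Df|^pdxdt
\]
gives $|A_{j+1}|\le\gm^{j+1}|A_j|^{1+p/N}$. Such a recursion forces $|A_j|\to0$,
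provided $|A_0|$ is below a positive number that depends only on $\gm$ and $p/N$
\cite[Chapter~I, Lemma~4.1]{DB}. As $\eta\ge\frac12$ on $K_{5/4}$, we have
$|A_0|\le\gm\nu$, and it suffices to take $\nu$ small.
\end{proof}

The number $\nu$ is fixed from now on.

\subsection{A Lower Bound on the Mass of $v$}
This is the only place where the capacity enters.

\begin{lemma}\label{Lm:mass}
There exists $c_o\in(0,1)$, depending only on the data, such that
\[
\int v^{2-p}(\cdot,t)\,dm\ge c_o\,\dl^{\frac{p+1}{p-1}}
\qquad\text{for all }t\in[\tfrac12,\hat T).
\]
\end{lemma}

\begin{proof}
By \eqref{Eq:trace}, for a.e.\ $t$ the function $\eta v$ is a limit in $W^{1,p}(K)$ of
functions $\eta-\varphi$ with $\varphi\in C_o^\infty(E\cap K)$. These are at least $1$
on $\overline K_1\setminus E$, and so
\begin{equation}\label{Eq:cap}
\dl\le\gm\int_K|D(\eta v)|^pdx\le\gm\int_K|Dv|^p\eta^pdx+\gm\int_Kv^pdx .
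\end{equation}
Put $a=\frac12(2-p)(p+1)$ and $b=\frac12(2-p)(p-1)$, so that $0<b<a<1$ and $a-b=2-p$.
Let $Y(t)=\int v^a\,dm$, and use \eqref{Eq:energy} with $\Psi=z^a$ and $\z=\eta$. Since
$v^{a-2}\ge1$ and $v^p\le v^b$, with the help of \eqref{Eq:cap} we get
\[
Y'\ge\frac1\gm\int_Kv^{a-2}|Dv|^p\eta^pdx-\gm\int_Kv^bdx
\ge\frac\dl\gm-\gm\int_Kv^bdx .
\]
By H\"older's inequality, and because $\frac12p(p-1)<1$,
\[
\int_Kv^bdx\le\Big(\int_Kv^a\eta^pdx\Big)^{\frac ba}
\Big(\int_K\eta^{-\frac12p(p-1)}dx\Big)^{1-\frac ba}\le\gm Y^{\frac{p-1}{p+1}} .
\]
Therefore $Y'\ge\dl/\gm$ as long as $Y$ is below a small multiple of
$\dl^{\frac{p+1}{p-1}}$. The claim follows from \eqref{Eq:ode} with $t_1=\frac14$,
since $\dl\le1$ and $v^{2-p}\ge v^a$.
\end{proof}

\subsection{A Logistic Inequality}

\begin{lemma}\label{Lm:logistic}
There exist $\beta\ge2$ and $B\ge1$, depending only on the data, with the following
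property. For $\bar t\in\mathbb R$ and $0<r\le1$, set
\[
t(\tau)=\bar t-\frac{2^{-\beta\tau}}B,\qquad
\psi_r(x,\tau)=\frac{r^pv^{2-p}(x,t(\tau))}{r^pv^{2-p}(x,t(\tau))+2^{-\beta\tau}} .
\]
Then, as long as $t(\tau)\in(0,\hat T)$,
\begin{equation}\label{Eq:global}
\frac d{d\tau}\int\psi_r\,dm\ge\frac4\nu\int\psi_r\,(1-P_r\psi_r)\,dm-r^p .
\end{equation}
Moreover, for each $x\in K$ the function $Y(\tau)=P_r\psi_r(x,\tau)$ satisfies
\begin{equation}\label{Eq:local}
Y'\ge\frac4\nu\,Y(1-Y)-1 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\psi=\psi_r=\Psi(v,t)$, where
\[
\Psi(z,t)=\frac{z^{2-p}}{z^{2-p}+\kappa},\qquad \kappa=\frac{B(\bar t-t)}{r^p}.
\]
Direct differentiation gives
\[
\Psi_t=\frac{\Psi(1-\Psi)}{\bar t-t},\qquad
\Psi_z=\frac{2-p}\kappa\,z^{1-p}(1-\Psi)^2,\qquad
-\Psi_{zz}\ge(p-1)\frac{\Psi_z}z,
\]
the last because $1-\Psi$ decreases in $z$. In particular
$\Psi_z^p/|\Psi_{zz}|^{p-1}\le\gm z^{p-1}\Psi_z\le\gm/\kappa$. Let
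\[
H=\Big(\ln\frac\kappa{v^{2-p}}\Big)_+,\qquad\text{so that}\qquad
\tfrac12e^{-H}\le\psi\le e^{-H}.
\]
Where $H>0$ we have $1-\psi\ge\frac12$, and hence
$|\Psi_{zz}||Dv|^p\ge|DH|^p/(\gm\kappa)$. Thus \eqref{Eq:energy} with $\z=\eta$ yields
\[
(\bar t-t)\frac d{dt}\int\psi\,dm\ge\int\psi(1-\psi)\,dm
+\frac{r^p}B\Big[\frac1{\gm_1}\int|DH|^pdm-\gm_1\Big],
\]
where $\gm_1\ge1$ depends on the data, and not on $B$ or $\beta$. Now
$dt/d\tau=(\bar t-t)\beta\ln2$. Choosing $B=\gm_1\beta\ln2$, we obtain
\begin{equation}\label{Eq:reaction}
\frac d{d\tau}\int\psi\,dm\ge\beta\ln2\int\psi(1-\psi)\,dm
+\frac{r^p}{\gm_1^2}\int|DH|^pdm-r^p .
\end{equation}

Next, at a fixed time, for any $L>0$ and any two points $x,x'\in K$,
\[
\psi(x)\big(1-\psi(x')\big)\le L^{-p}|H(x)-H(x')|^p+2e^L\psi(x')\big(1-\psi(x')\big).
\]
Indeed, this is obvious if $|H(x)-H(x')|\ge L$, and otherwise
$\psi(x)\le e^Le^{-H(x')}\le2e^L\psi(x')$. Take $x'=(1-r)x+ry$ and integrate in
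$dm(x)\,dm(y)$. By \eqref{Eq:poincare} and \eqref{Eq:bounded},
\[
\frac4\nu\int\psi(1-P_r\psi)\,dm\le\gm_2L^{-p}r^p\int|DH|^pdm
+\gm_2e^L\int\psi(1-\psi)\,dm,
\]
with $\gm_2$ depending only on the data. Fix $L$ so that $\gm_2L^{-p}\le\gm_1^{-2}$,
and then $\beta\ge2$ so that $\beta\ln2\ge\gm_2e^L$. Then \eqref{Eq:reaction} implies
\eqref{Eq:global}.

This argument used only \eqref{Eq:energy}. By Remark~\ref{Rmk:scaling} it applies to
$\tilde v(y,t)=r^{\frac p{2-p}}v((1-r)x+ry,t)$. The quotient $\tilde\psi_1$ built from
$\tilde v$ equals $\psi_r((1-r)x+ry,\tau)$, so that
$P_1\tilde\psi_1=\int\tilde\psi_1\,dm=Y$. Hence \eqref{Eq:global} for $\tilde\psi_1$ is
exactly \eqref{Eq:local}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Thm:main}}\label{S:proof}

With $\beta$ as in Lemma~\ref{Lm:logistic}, define
\[
q_o=\frac{3\beta}{2-p}\cdot\frac{p+1}{p-1}>\frac1{p-1}.
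\]

\begin{proposition}\label{Prop:lower}
There exists $\gm_o\in(0,1)$, depending only on the data, such that the function $v$ in
\eqref{Eq:v} satisfies $v\ge\gm_o\dl^{q_o}$ a.e.\ in $K_1\times(1,\hat T)$.
\end{proposition}

\begin{proof}
We may assume $\dl>0$ and $\hat T>1$. Choose the integer $n\ge1$ so that $r=2^{-n}$
satisfies
\[
2r\le c_o\dl^{\frac{p+1}{p-1}}<4r .
\]
Fix $t_*\in[\frac34,\hat T)$, and choose $\bar t$ in Lemma~\ref{Lm:logistic} so that
$t(3n)=t_*$. For $\tau\in[n,3n]$ we have $2^{-\beta\tau}\le r^2\le\min\{\frac14,r^p\}$.
Hence $t(\tau)\in[\frac12,t_*]$ and $\psi_r\ge\frac12v^{2-p}$, and Lemma~\ref{Lm:mass}
gives
\[
Z(\tau):=\int\psi_r(\cdot,\tau)\,dm\ge r\qquad\text{for }\tau\in[n,3n].
\]

\emph{Some cube of size $r$ becomes half filled.} If $P_r\psi_r\le\frac12$ throughout
$K\times[n,2n]$, then \eqref{Eq:global} gives $Z'\ge\frac2\nu Z-r^p\ge Z$ on $[n,2n]$.
Thus $Z(2n)\ge e^nr>1$, which is impossible. So there are $x\in K$ and
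$\tau_o\in[n,2n]$ with $P_r\psi_r(x,\tau_o)>\frac12$.

\emph{The cube doubles in each unit of time.} For $j=0,\dots,n$ put
$Y_j(\tau)=P_{2^jr}\psi_{2^jr}(x,\tau)$. By \eqref{Eq:doubling}, and because $\psi_r$
increases with $r$,
\[
Y_{j+1}\ge2^{-N-p}Y_j\ge2\nu Y_j .
\]
Suppose $j<n$ and $Y_j(\tau_o+j)>\frac12$, as is the case for $j=0$. Then
$Y_{j+1}(\tau_o+j)>\nu$. By \eqref{Eq:local}, $Y_{j+1}'\ge1$ as long as
$\nu<Y_{j+1}<1-\nu$. Hence \eqref{Eq:ode} gives
\[
Y_{j+1}\ge1-\nu>\tfrac12\qquad\text{on }[\tau_o+j+1,3n].
\]
After $n$ steps we arrive at $Y_n(3n)\ge1-\nu$.

\emph{Conclusion.} Let $\ell=r^{\frac{3\beta}{2-p}}$. As $2^nr=1$, the last inequality
says that
\[
\int\frac{\ell^{2-p}}{v^{2-p}(\cdot,t_*)+\ell^{2-p}}\,dm\le\nu,
\qquad\text{whence}\qquad m\big([v(\cdot,t_*)<\ell]\big)\le2\nu .
\]
This holds for every $t_*\in[\frac34,\hat T)$, and $\ell^{2-p}\le\frac14$. By
Lemma~\ref{Lm:DG}, $v\ge\frac12\ell$ a.e.\ in $K_1\times(1,\hat T)$. The claim follows
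with $\gm_o=\frac12(c_o/4)^{\frac{3\beta}{2-p}}$.
\end{proof}

We now return to the original variables. Proposition~\ref{Prop:lower} states that,
under \eqref{Eq:kmu},
\begin{equation}\label{Eq:step}
(u-k)_+\le\mu\big(1-\gm_o[\dl(\rho)]^{q_o}\big)\quad\text{a.e. in }
\big(K_\rho(x_o)\cap E\big)\times(t_-+\mu^{2-p}\rho^p,t_o).
\end{equation}
Letting $\mu$ decrease, we may also take $\mu$ equal to the essential supremum in
\eqref{Eq:kmu}. Since \eqref{Eq:step} holds at all times after the waiting time, the
cylinders need not be adapted to the decreasing oscillation.

Estimate \eqref{Eq:main} is trivial for $\rho\ge R/2$, as the integral is then
non-positive. Let $\rho<R/2$. Denote by $\mu^\pm$ the essential supremum and infimum of
$u$ over $Q_R(\om)\cap E_T$, and by $g^\pm$ the supremum and infimum of $g$ over
$Q_R(\om)\cap S_T$. Let $k^\pm$ be the point of $[\mu^-,\mu^+]$ nearest to $g^\pm$, so
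that $0\le k^+-k^-\le g^+-g^-$. The function
\[
M(s)=\essup_{Q_s(\om)\cap E_T}(u-k^+)_+,\qquad 0<s\le R,
\]
is non-decreasing, and $M(R)=\mu^+-k^+\le\om$. We claim that
\begin{equation}\label{Eq:onesided}
M(\rho)\le\Theta\,(\mu^+-k^+),\qquad
\Theta=\exp\left\{-\gm_o\int_\rho^{R/2}[\dl(s)]^{q_o}\frac{ds}s\right\}.
\end{equation}
We may assume $M(\rho)>0$. Then $k^+<\mu^+$, and therefore $k^+\ge g^+$. For
$\rho\le s\le R/2$, apply \eqref{Eq:step} with radius $s$, $k=k^+$, $\mu=M(2s)\le\om$
and $t_-=t_o-\om^{2-p}(2s)^p$. Since $t_-+\mu^{2-p}s^p\le t_o-\om^{2-p}s^p$, we obtain
$M(s)\le(1-\gm_o[\dl(s)]^{q_o})M(2s)$, and so
\[
\gm_o[\dl(s)]^{q_o}\le\ln M(2s)-\ln M(s).
\]
Integration against $ds/s$ gives
\[
\gm_o\int_\rho^{R/2}[\dl(s)]^{q_o}\frac{ds}s
\le\int_{R/2}^R\ln M(s)\frac{ds}s-\int_\rho^{2\rho}\ln M(s)\frac{ds}s
\le\ln2\,\ln\frac{M(R)}{M(\rho)},
\]
which proves \eqref{Eq:onesided}. The function $-u$ solves a problem of the same type,
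so that likewise $(k^--u)_+\le\Theta(k^--\mu^-)$ a.e.\ in $Q_\rho(\om)\cap E_T$. Adding
the two bounds,
\[
\essosc_{Q_\rho(\om)\cap E_T}u\le\Theta\,(\mu^+-k^++k^--\mu^-)+k^+-k^-
\le\Theta\,\om+g^+-g^- .
\]
This is \eqref{Eq:main}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Corollary~\ref{Cor:GL}}\label{S:cor}

For $0<\sigma\le1$ write $W(\sigma)=\int_\sigma^1[\dl(s)]^{q_o}\frac{ds}s$. Since
$\dl\le1$, we have $W(\sigma)\le\ln\frac1\sigma$. In particular
$\tilde r\ge\rho^{\alpha/2}\ge\rho$. Let $0<\rho\le R_*$ and
$R=\min\{2\tilde r,R_*\}$. Then $\rho\le R$ and
$Q_R(\om_o)\subset Q_{R_o}\cap\widetilde Q_o(\rho)$, so Theorem~\ref{Thm:main} applies
with $\om=\om_o$. Moreover, as $\ln\frac1{\tilde r}=\frac12W(\rho^\alpha)$,
\[
\int_\rho^{R/2}[\dl(s)]^{q_o}\frac{ds}s=W(\rho)-W(R/2)
\ge W(\rho^\alpha)-\ln\frac2R=\frac12W(\rho^\alpha)-\ln\frac{2\tilde r}R .
\]
Inserting this in \eqref{Eq:main} gives the second assertion. If
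$\widetilde Q_o(\rho)\subset Q_{R_o}$, then $\rho\le2\tilde r\le R_*$, the extra factor
equals $1$, and we obtain \eqref{Eq:GL}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
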